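\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Np}{\mathrm{N}p}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Small values at rational points]{Almost all Hecke--Maass forms are small near rational points of hyperbolic manifolds}
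\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random wave model predicts that a typical eigenfunction on a negatively curved manifold has its fair share of mass in a ball about a fixed point, once the ball is many wavelengths across. Arithmetic manifolds are known to carry subsequences of eigenfunctions which are too large for this to hold. We show that it fails for almost all eigenfunctions, and in the opposite direction. On a compact congruence hyperbolic manifold defined by a quadratic form, of any dimension $n\ge2$, a density one sequence of Hecke--Maass forms tends to zero uniformly on balls of a growing number of wavelengths about each rational point. At the point itself, almost all forms of frequency $t$ are at most $(\log t)^{-1/4+o(1)}$. The results are unconditional.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

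Much of the study of Laplace eigenfunctions on a compact manifold $M$ of negative curvature is guided by the random wave model of Berry \cite{Be} and Hejhal--Rackner \cite{HeRa}. Let $(\phi_j)$ be an orthonormal basis with $-\Delta\phi_j=t_j^2\phi_j$. The model compares $\phi_j$ with a Gaussian field whose wavelength, often called the Planck scale, is of order $1/t_j$.

The model can be tested by fixing a point $x$ and letting $j$ vary. It then predicts that the numbers $\phi_j(x)$ have a Gaussian distribution, and that
\begin{equation}\label{eq:Equi}
\frac{1}{\vol B(x,r_j)}\int_{B(x,r_j)}|\phi_j|^2\longrightarrow\frac1{\vol M}
\end{equation}
for typical $j$ whenever $r_jt_j\to\infty$. For random waves this is a theorem \cite{HT}. For eigenfunctions, Han \cite{Ha1} and Hezari--Rivi\`ere \cite{HeRi} obtained equidistribution results along a sequence of density one when $r_j$ is a small negative power of $\log t_j$.

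Humphries \cite[Section 1.3]{Hu} asked for which radii \eqref{eq:Equi} holds for Hecke--Maass forms. He observed that it need not hold along the full sequence just above the Planck scale, because some forms are very large at special points. In quantum ergodicity, however, one is allowed to discard a set of density zero. This leaves the following problem. Does \eqref{eq:Equi} hold along a sequence of density one, for every fixed centre and at every scale above the Planck scale?

\vskip 5pt

We answer this in the negative in every dimension $n\ge2$. Let $M$ be a compact congruence hyperbolic manifold defined by a quadratic form, let $(\phi_j)$ be a Hecke eigenbasis, and let $x$ belong to the dense set of rational points of $M$. We prove that for $0<k<1$
\[
\frac{1}{\#\{j:t_j\le T\}}\sum_{t_j\le T}|\phi_j(x)|^{2k}\ll(\log T)^{-k(1-k)/2+\varepsilon}.
\]
The limiting distribution of $\phi_j(x)$ is thus the point mass at zero, although the mean of $|\phi_j(x)|^2$ has a positive limit by the local Weyl law. We also find $R_j\to\infty$ such that, along a sequence of density one, $\phi_j$ tends to zero uniformly on $B(x,R_j/t_j)$. In dimensions $2$ and $3$, the left side of \eqref{eq:Equi} tends to zero for almost all $j$ as long as $r_jt_j$ is at most $(\log t_j)^{1/2-\varepsilon}$ and $(\log t_j)^{1/4-\varepsilon}$ respectively.

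These results are Theorems \ref{thm:Moments}, \ref{thm:Balls} and \ref{thm:Low}, each stated once its ingredients are in place. Section \ref{sec:Notation} introduces the periods through which we study $\phi_j$ near $x$, and records the theorems that we quote. Section \ref{sec:Key} computes how the distribution of Hecke eigenvalues changes when each form is weighted by such a period. Section \ref{sec:Relate} compares the weighted and unweighted averages and deduces the results in general dimension. Section \ref{sec:Examples} treats the low dimensions and discusses the exponents.

\vskip 5pt

The following three lines of earlier work are the closest to ours.

\begin{itemize}
\item Rudnick and Sarnak \cite{RuS} showed, for $n=3$, that a sparse family of theta lifts is polynomially large at rational points. This was extended by Donnelly \cite{Do} and Brumley--Marshall \cite{BM1,BM2}. For $n=2$, large values at CM points are due to Iwaniec--Sarnak \cite{IS} and Mili\'cevi\'c \cite{Mi}. We take from \cite{IS,Mi,BM1} the idea of comparing the trace formula with the pre-trace formula at a point fixed by many Hecke correspondences.
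\item Humphries \cite{Hu} and Chatzakos--Frot--Raulf \cite{CFR} deduced from these large values that \eqref{eq:Equi} fails along a subsequence. Han \cite{Ha2} observed that equidistribution fails at the Planck scale itself around nodal points.
\item Radziwi{\l}{\l} and Soundararajan \cite{RaS} obtained sharp upper bounds for fractional moments of central $L$-values from a twisted first moment. Section \ref{ss:Small} adapts their use of a truncated mollifier and H\"older's inequality. Logarithmic savings of this kind for toric periods were exploited, under the Riemann hypothesis, by Blomer and Brumley \cite{BB}.
\end{itemize}

What is new here is that the typical eigenfunction is small, on a whole ball and in every dimension. The reason is that each angular mode at $x$, and not only the radial one, has nearly all of its mass on a set of eigenfunctions of density zero.

\section{Notation and preliminaries}\label{sec:Notation}

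Let $F$ be a totally real field of degree $d$, with adeles $\A$ and finite adeles $\A_f$, and fix a real place $\iota$. The letter $p$ denotes a prime of $F$, of norm $\Np$. The parameter $T$ is always large. Implied constants may depend on the manifold, on the point $x$, and on the parameters $k$ and $\varepsilon$.

\subsection{Congruence hyperbolic manifolds}\label{ss:Manifolds}

Let $n\ge2$, and let $(V,q)$ be an anisotropic quadratic space of dimension $n+1$ over $F$, of signature $(n,1)$ at $\iota$ and definite at the other real places. Put $G=\SO(V)$ and
\[ \cX=\{y\in V_\iota: q(y)=-1\}. \]
This is a union of two copies of hyperbolic $n$-space, on which $G(F_\iota)$ acts transitively. The stabiliser of a sheet acts faithfully on that sheet. For a compact open subgroup $K\subset G(\A_f)$, set
\[ M=G(F)\backslash\big(\cX\times G(\A_f)/K\big). \]
Then $M$ is a compact hyperbolic orbifold with finitely many components, and it is a manifold if $K$ is small enough. We return to individual components in Section \ref{ss:Connected}.

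\subsection{Hecke operators}\label{ss:Hecke}

Fix a lattice $\cL\subset V$. Let $S$ be a finite set of primes, containing those above $2$, such that $K=K_S\times\prod_{p\notin S}K_p$, where $\cL_p$ is unimodular and $K_p=\SO(\cL_p)$ for $p\notin S$.

For $p\notin S$, the set $G(F_p)/K_p$ is the set of unimodular lattices in $V_p$. Two such lattices are \emph{neighbours} if their intersection has index $\Np$ in each. The neighbours of $\cL_p$ correspond to the isotropic lines in $\cL_p/p\cL_p$, so their number is
\[ \delta_p=\Np^{\,n-1}\big(1+O(1/\Np)\big). \]
Let $\tau_p$ be $\Np^{-(n-1)/2}$ times the characteristic function of the set of $g\in G(F_p)$ for which $g\cL_p$ is a neighbour of $\cL_p$. We view it as an element of the Hecke algebra of $(G(\A_f),K)$, which acts by
\[ (\tau\phi)(y,g)=\sum_{g'\in G(\A_f)/K}\tau(g^{-1}g')\,\phi(y,g'). \]
The $\tau_p$ are self-adjoint, and commute with each other and with $\Delta$.

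The function $\tau_p$ is attached to a minuscule coweight. Its eigenvalue on an unramified representation is therefore the trace of the Satake parameter in the standard representation of the $L$-group (see \cite{Gr}). In particular its norm on $\ell^2(G(F_p)/K_p)$ is at most $n+1$.

\begin{definition}
A \emph{Hecke eigenbasis} is an orthonormal basis $(\phi_j)$ of $L^2(M)$, ordered by eigenvalue, with $-\Delta\phi_j=t_j^2\phi_j$ and $\tau_p\phi_j=\lambda_j(p)\phi_j$ for all $p\notin S$.
\end{definition}

We fix such a basis. By Weyl's law, $N(T)=\#\{j:t_j\le T\}\asymp T^n$. Interior elliptic estimates, after rescaling by $T$, give
\begin{equation}\label{eq:Elliptic}
|\phi_j(y)|^2+T^{-2}|\nabla\phi_j(y)|^2\ll T^n\int_{B(y,1/T)}|\phi_j|^2\qquad(t_j\le T).
\end{equation}

\subsection{Rational points}\label{ss:Rational}

A point $[x,g]\in M$ is \emph{rational} if $x$ is a real multiple of a vector $v\in V$. Rational points form a countable dense subset of $M$. Fix one. Conjugating $K$ by $g$ and enlarging $S$, we may assume that $g=1$, and we denote the point by $x$.

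Let $W=v^\perp$, a totally definite space of dimension $n$. The stabiliser of $v$ in $G$ is $H=\SO(W)$. Put $K_H=K\cap H(\A_f)$. After enlarging $S$ again, $\cL_p$ is the orthogonal sum of $\mathfrak o_pv$ and a unimodular lattice in $W_p$, for all $p\notin S$. We define $\delta_p^H$ and $\tau_p^H$ as in Section \ref{ss:Hecke}, with $n-1$ in place of $n$. Thus $\tau_p^H$ is normalised by $\Np^{-(n-2)/2}$, and $\delta_p^H\ll\Np^{\,n-2}$.

\subsection{Periods}\label{ss:Periods}

Let $\Sigma$ be the unit sphere in $W_\iota$, and set
\[ \cS=H(F)\backslash\big(\Sigma\times H(\A_f)/K_H\big). \]
This is a finite union of quotients of $\Sigma$ by finite groups. For $r\ge0$, define
\[ y_r(u)=x\cosh r+u\sinh r,\qquad i_r:\cS\to M,\quad [u,h]\mapsto[y_r(u),h]. \]
On the component $h=1$, the map $i_r$ parametrises the sphere of radius $r$ about $x$.

The space $L^2(\cS)$ consists of the vectors in $L^2(H(F)\backslash H(\A))$ fixed by a compact subgroup. It therefore has an orthonormal basis $\Psi$, each member $\psi$ of which lies in an irreducible automorphic representation of $H(\A)$. Each $\psi$ is a spherical harmonic of some degree $l(\psi)$ in the variable $u$, and satisfies $\tau_p^H\psi=\lambda_\psi(p)\psi$ with $\lambda_\psi(p)$ real. For $L\ge1$,
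\begin{equation}\label{eq:Count}
\#\{\psi\in\Psi:l(\psi)\le L\}\ll L^{n-1}.
\end{equation}

\begin{definition}\label{def:Weight}
For $\psi\in\Psi$, the \emph{period} of a function $\phi$ on $M$ at radius $r$ is
\[ P_\psi(\phi,r)=\int_{\cS}(\phi\circ i_r)\,\overline\psi. \]
A \emph{$\psi$-weight} is a function of the form
\[ w(j)=\int|P_\psi(\phi_j,r)|^2\,d\rho(r), \]
where $\rho$ is a probability measure on $[0,T^{-1/2}]$.
\end{definition}

\subsection{Theta lifts and general linear groups}\label{ss:Quoted}

We shall quote the following results. Satake parameters are regarded as multisets of complex numbers, through the standard representation.

\begin{enumerate}
\item[(a)] \emph{The tower property} (\cite{Ra}; see also \cite{GQT}). A cuspidal representation of an orthogonal, symplectic or metaplectic group has a nonzero global theta lift to some member of any given Witt tower of dual partners, and its first nonzero lift is cuspidal.
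\item[(b)] \emph{Unramified theta lifts} \cite{Ku}. At almost all $p$, such a lift changes the Satake parameter by twisting it by a quadratic Hecke character, and adding or deleting a string
\[ \chi(p)\Np^{(b-1)/2},\ \chi(p)\Np^{(b-3)/2},\ \dots,\ \chi(p)\Np^{(1-b)/2}. \]
Here $\chi^2=1$, and the characters and the length $b$ do not depend on $p$.
\item[(c)] \emph{Weak transfer} \cite{CFK}. For every cuspidal representation of a split symplectic or odd special orthogonal group, there is an automorphic representation of a general linear group with the same Satake parameters at almost all $p$.
\item[(d)] \emph{Bounds on coefficients.} Let $\pi$ be a unitary cuspidal representation of $\GL_N(\A)$, and let $a_\pi(p^e)$ be the sum of the $e$-th powers of its Satake parameters. These parameters have absolute value at most $\Np^{1/2-1/(N^2+1)}$ \cite{LRS}. Moreover $\sum_p|a_\pi(p^e)|^2\Np^{-e}<\infty$ for each $e\ge2$, by Jiang's proof of Hypothesis H \cite{Ji}.
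\end{enumerate}

For unitary cuspidal $\pi,\pi'$, the partial $L$-function of $\pi\times\tilde\pi'$ has a simple pole at $1$ if $\pi\cong\pi'$, and is finite and nonzero there otherwise \cite{JS,Sh}. By (d), the higher prime powers contribute $O(1)$ to its logarithm. Hence, as $u\to0^+$,
\begin{equation}\label{eq:Orth}
\sum_p\frac{a_\pi(p)\overline{a_{\pi'}(p)}}{\Np^{1+u}}=\mathbf 1_{\pi\cong\pi'}\log\frac1u+O_{\pi,\pi'}(1).
\end{equation}

\section{Key computation}\label{sec:Key}

We want to know the joint distribution of the eigenvalues $\lambda_j(p)$, first when all $j$ with $t_j\le T$ count about equally, and then when they are counted with a $\psi$-weight.

\subsection{The pre-trace formula}\label{ss:Pretrace}

Let $\kappa_T(y,y')$ be the kernel of the square of the operator that averages over balls of radius $1/(2T)$ in $\cX$. It is continuous, and vanishes unless $y,y'$ lie on the same sheet at distance at most $1/T$. It is $O(T^n)$ everywhere, and its value $\kappa_T(0)$ on the diagonal is $\asymp T^n$.

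The operator with this kernel acts on $\phi_j$ by a scalar $h_j\ge0$. The radial eigenfunction $\omega$ of eigenvalue $t^2$ with $\omega(0)=1$ satisfies $|\omega|\le1$, and hence $|\omega'(r)|\le t^2r$. It follows that $h_j\ge1/2$ for $t_j\le T$.

For a monomial $\tau=\prod_p\tau_p^{e_p}$, put
\[ \hat\tau(j)=\prod_p\lambda_j(p)^{e_p},\qquad Q=\prod_p\Np^{e_p}. \]
The pre-trace formula reads
\begin{equation}\label{eq:Pretrace}
\sum_jh_j\hat\tau(j)\,\phi_j(y,g)\overline{\phi_j(y',g')}=\sum_{\gamma\in G(F)}\kappa_T(y,\gamma y')\,\tau(g^{-1}\gamma g').
\end{equation}
The left side converges absolutely and uniformly, by Mercer's theorem and the boundedness of $\hat\tau$.

We use \eqref{eq:Pretrace} with $y,y'$ in a fixed compact set and $g,g'$ in a fixed finite set. Write elements of $G(F)$ as matrices in a fixed basis of $V$. If $\gamma$ contributes, its entries are bounded at every real place, and $cQ\gamma$ has integral entries for a fixed integer $c\ge1$. Since a nonzero algebraic integer has norm at least $1$ in absolute value, we obtain the following. Here and below, $A$ is a constant depending only on $n$ and $d$, which may increase from line to line.

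\begin{lem}\label{lem:Height}
The number of $\gamma$ contributing to \eqref{eq:Pretrace} is $O(Q^A)$, and $0\le\tau\le Q^A$. For each such $\gamma$, every nonzero entry of $\gamma-1$ or of $\gamma v-v$ has absolute value $\gg Q^{-d}$ at $\iota$.
\end{lem}

\subsection{The unweighted average}\label{ss:Unweighted}

Put $(y',g')=(y,g)$ in \eqref{eq:Pretrace} and integrate over $M$. The identity contributes $\kappa_T(0)\vol(M)\tau(1)$.

If $\gamma\ne1$ and $\kappa_T(y,\gamma y)\ne0$, then Lemma \ref{lem:Height} gives $|f(y)|\ll Q^d/T$ for a linear form $f$ of norm $1$, proportional to a nonzero row of $\gamma-1$. These $y$ form a set of volume $O(Q^d/T)$, because the points $ty$ with $1\le t\le2$ lie in a bounded part of a slab of that width. Therefore
\begin{equation}\label{eq:Trace}
\sum_jh_j\hat\tau(j)=\kappa_T(0)\vol(M)\,\tau(1)+O(Q^AT^{n-1}).
\end{equation}

For a function $f$ of $j$, write
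\[ \E_T[f]=\frac{\sum_jh_jf(j)}{\sum_jh_j}. \]
The denominator is $\asymp T^n$ by \eqref{eq:Trace}. For $f\ge0$, and uniformly in $y\in M$, we thus have
\begin{equation}\label{eq:Basic}
\frac1{N(T)}\sum_{t_j\le T}f(j)\ll\E_T[f],\qquad \E_T\big[|\phi_j(y)|^2\big]\ll1.
\end{equation}

Let $Y_p$ be independent random variables, where $Y_p$ is distributed by the spectral measure of $\tau_p$ on $\ell^2(G(F_p)/K_p)$ at the base point. Then $\tau(1)=\E\big[\prod_pY_p^{e_p}\big]$, and
\begin{equation}\label{eq:Y}
|Y_p|\le n+1,\qquad \E[Y_p]=0,\qquad \E[Y_p^2]=1+O(1/\Np).
\end{equation}

From now on, set
\[ \Lambda=\log\log T,\qquad \cP=\big\{p\notin S:\ e^{\Lambda^2}<\Np\le T^{1/\Lambda^2}\big\}. \]
Call a polynomial in variables indexed by $\cP$ \emph{short} if its degree is at most $100\Lambda$ and the absolute values of its coefficients sum to at most $T^{1/4}$. Its monomials have $Q=T^{o(1)}$, so \eqref{eq:Trace} gives:

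\begin{lem}\label{lem:Unweighted}
For every short polynomial $f$,
\[ \E_T[f(\lambda_j)]=\E[f(Y)]+O(T^{-1/2}). \]
\end{lem}

\subsection{The weighted average}\label{ss:Weighted}

Let $\psi\in\Psi$ and $r\le T^{-1/2}$. We now evaluate
\begin{equation}\label{eq:Key}
\sum_jh_j\hat\tau(j)\,|P_\psi(\phi_j,r)|^2
\end{equation}
for a monomial $\tau$ with $Q\le T^{1/(3d)}$ and all $e_p\le2$.

\underline{Step 1:} In \eqref{eq:Pretrace} take $(y,g)=(y_r(u),h)$ and $(y',g')=(y_r(u'),h')$, with $h,h'$ in a fixed set of representatives for $H(F)\backslash H(\A_f)/K_H$. Integrating the left side against $\overline{\psi(u,h)}\psi(u',h')$ over $\cS\times\cS$ gives \eqref{eq:Key}.

Any $\gamma$ that contributes on the right moves $x$ by at most $2r+1/T$. The entries of $\gamma v-v$ are then $O(T^{-1/2})$ at $\iota$. By Lemma \ref{lem:Height} they all vanish, so $\gamma\in H(F)$.

\underline{Step 2:} For $\gamma\in H(F)$ we have $\gamma y_r(u')=y_r(\gamma u')$. The sum over $H(F)$ therefore unfolds the integral in $(u',h')$, and
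\begin{equation}\label{eq:Unfolded}
\eqref{eq:Key}=\int_{\cS}\overline{\psi(u,h)}\int_\Sigma\kappa_T\big(y_r(u),y_r(u')\big)\,(\tau|_H\,\psi)(u',h)\,du'\,d(u,h).
\end{equation}
Here $\tau|_H$ is the restriction of the function $\tau$ to $H(\A_f)$, acting as an element of the Hecke algebra of $(H(\A_f),K_H)$. It is the product of the local restrictions $\tau_p^{e_p}|_H$.

\underline{Step 3:} We compute these restrictions. Let $h\in H(F_p)$. The lattices $\cL_p$ and $h\cL_p$ both split off $\mathfrak o_pv$, so they are neighbours exactly when their intersections with $W_p$ are. Hence
\begin{equation}\label{eq:First}
\tau_p|_H=\Np^{-1/2}\,\tau_p^H.
\end{equation}

Next, $\Np^{\,n-1}\tau_p^2(h)$ is the number of common neighbours $\cL'$ of $\cL_p$ and $h\cL_p$. Suppose that one of them does not contain $v$. Since $\cL'$ is self-dual, the lattice
\[ \cL''=\{y\in\cL':(y,v)\in\mathfrak o_p\} \]
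is a proper sublattice of $\cL'$. It contains $\cL'\cap\cL_p$, which is a maximal sublattice of $\cL'$, so the two are equal. Thus $\cL_p=\cL''+\mathfrak o_pv$. The same argument applies to $h\cL_p$, and so $h\cL_p=\cL_p$.

Consequently, if $h\cL_p\ne\cL_p$, every common neighbour contains $v$ and splits off $\mathfrak o_pv$. The count is then the same in $V_p$ as in $W_p$. If $h\cL_p=\cL_p$, the two counts are $\delta_p$ and $\delta_p^H$. We conclude that
\begin{equation}\label{eq:Second}
\tau_p^2|_H=\Np^{-1}(\tau_p^H)^2+\nu_p,\qquad \nu_p=\frac{\delta_p-\delta_p^H}{\Np^{\,n-1}}=1+O(1/\Np).
\end{equation}

\subsection{Result of the computation}

Put
\[ m_p=m_p(\psi)=\Np^{-1/2}\lambda_\psi(p). \]
By \eqref{eq:First} and \eqref{eq:Second}, the operator $\tau_p^{e}|_H$ acts on $\psi$ by $1$, $m_p$ or $m_p^2+\nu_p$, according as $e=0$, $1$ or $2$. By \eqref{eq:Unfolded}, the sum \eqref{eq:Key} is the product of these scalars times its value for $\tau=1$. Integrating in $r$, we have proved the following exact formula.

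\begin{prop}\label{prop:Key}
Let $w$ be a $\psi$-weight. Let $Y_p'$ $(p\in\cP)$ be independent real random variables with mean $m_p$ and variance $\nu_p$. For every short polynomial $f$ of degree at most $2$ in each variable,
\[ \E_T[w\,f(\lambda_j)]=\E_T[w]\cdot\E[f(Y')]. \]
This holds for all $T$ beyond a bound independent of $\psi$, $w$ and $f$.
\end{prop}

In words, weighting by $w$ shifts the mean of $\lambda_j(p)$ from $0$ to $m_p$, and hardly changes its variance.

\subsection{The size of the shift}\label{ss:Shift}

It remains to show that the total shift is large for every $\psi$. Fix $0<\varepsilon<1$.

\begin{definition}\label{def:Shifted}
We say that $\psi$ is \emph{shifted at $T$} if one of the following holds:
\begin{enumerate}
\item[(I)] $\sum_{p\in\cP}m_p^2\ge\log T$;
\item[(II)] $\sum_{p\in\cP}m_p^2\ge(1-\varepsilon)\Lambda$, and $|m_p|\le\exp(-\Lambda^{3/2})$ for all $p\in\cP$.
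\end{enumerate}
\end{definition}

\begin{prop}\label{prop:Shift}
Each $\psi\in\Psi$ is shifted at $T$ for all $T\ge T_0(\psi,\varepsilon)$.
\end{prop}

\begin{proof}
Implied constants in this proof depend on $\psi$. Let $\sigma$ be the automorphic representation containing $\psi$. Restrictions of automorphic forms on $\mathrm O(W)$ are dense in the continuous functions on $H(F)\backslash H(\A)$. We may therefore choose an irreducible automorphic representation of $\mathrm O(W)$ whose restriction is not orthogonal to $\sigma$. It has the same Satake parameters as $\sigma$ almost everywhere, and it is cuspidal because $W$ is anisotropic.

Take an irreducible constituent of its first nonzero theta lift in the symplectic tower. If $n$ is odd, this lives on a metaplectic group. In that case lift once more, to the first occurrence in the tower of split odd orthogonal groups, and restrict to the special orthogonal group. By Section \ref{ss:Quoted}(a), we arrive at a cuspidal representation of a split group $\Sp_{2a}$ or $\SO_{2a+1}$, possibly with $a=0$.

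Now apply Section \ref{ss:Quoted}(b) and (c), and pass to the cuspidal support on the general linear group \cite{La}. We obtain a finite formal sum
\[ \sum_ic_i\,(\pi_i,s_i), \]
with $c_i$ nonzero integers, $\pi_i$ unitary cuspidal, $s_i$ real and the pairs $(\pi_i,s_i)$ distinct, which has the following property. For almost all $p$, the Satake parameter of $\sigma_p$ is the sum, with multiplicities $c_i$, of the Satake parameters of the $\pi_{i,p}$ multiplied by $\Np^{s_i}$. In particular
\[ \lambda_\psi(p)=\sum_ic_i\,a_{\pi_i}(p)\,\Np^{s_i}. \]
The sum is not empty, since the parameter of $\sigma_p$ has $2\lfloor n/2\rfloor>0$ elements. That parameter is stable under inversion. By the uniqueness of cuspidal support \cite{JS}, the formal sum is therefore stable under $(\pi,s)\mapsto(\tilde\pi,-s)$. Hence $s=\max_is_i\ge0$.

Put $b(p)=\Np^{-s}\lambda_\psi(p)$. By \eqref{eq:Orth}, the terms of $b(p)$ with $s_i<s$ are square-summable against $1/\Np$. Applying \eqref{eq:Orth} to the other terms gives
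\[ \sum_p\frac{b(p)^2}{\Np^{1+u}}\sim C\log\frac1u\quad(u\to0^+),\qquad C=\sum_{s_i=s}c_i^2\ge1. \]
By Karamata's Tauberian theorem, $\sum_{\Np\le y}b(p)^2/\Np\sim C\log\log y$. It follows that
\[ \sum_{p\in\cP}\frac{b(p)^2}{\Np}=(C+o(1))\Lambda. \]

If $s>0$, then $m_p^2\ge e^{2s\Lambda^2}b(p)^2/\Np$ for $p\in\cP$, and (I) holds. If $s=0$, then $m_p^2=b(p)^2/\Np$, and Section \ref{ss:Quoted}(d) gives $m_p\ll\Np^{-\theta}$ for some $\theta>0$. So (II) holds.
\end{proof}

\section{Relating two averages}\label{sec:Relate}

Fix $0<k<1$. Let $\psi$ be shifted at $T$, and let $w$ be a $\psi$-weight. By Section \ref{sec:Key}, the weight $w$ is concentrated on forms whose Hecke eigenvalues are atypical. We now turn this into a bound for $\E_T[w^k]$. Probabilities refer to the measure defining $\E_T$, and no implied constant depends on $\psi$ or $w$.

For any set $\mathcal B$ of indices, H\"older's inequality gives
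\begin{equation}\label{eq:Holder}
\E_T[w^k\mathbf 1_{\mathcal B}]\le\E_T[w\mathbf 1_{\mathcal B}]^k\;\E_T[\mathbf 1_{\mathcal B}]^{1-k}.
\end{equation}

\subsection{Large shift}\label{ss:Large}

Suppose that (I) holds. Put
\[ B=\sum_{p\in\cP}m_p^2,\qquad U=\frac1B\sum_{p\in\cP}m_p\lambda_j(p). \]
The coefficients of $U$ are at most $1$ in absolute value, so $U^2$ and $(1-U)^2$ are short. Lemma \ref{lem:Unweighted} and Proposition \ref{prop:Key} give
\[ \E_T[U^2]\ll\frac1{\log T},\qquad \E_T[w(1-U)^2]\ll\frac{\E_T[w]}{\log T}. \]
Applying \eqref{eq:Holder} to the set $\{U\le1/2\}$ and to its complement, we obtain
\begin{equation}\label{eq:CaseI}
\E_T[w^k]\ll\E_T[w]^k\big((\log T)^{-k}+(\log T)^{-(1-k)}\big).
\end{equation}

\subsection{Small shift}\label{ss:Small}

Suppose that (II) holds. Choose $\cQ\subset\cP$ with
\[ B=\sum_{p\in\cQ}m_p^2=(1-\varepsilon)\Lambda+O(1), \]
and put $S_e=\sum_{p\in\cQ}(m_p\lambda_j(p))^e$. We write $S_e(Y)$ for the same polynomial evaluated at the $Y_p$. Every polynomial to which we apply Section \ref{sec:Key} below has degree at most $42\Lambda$, and the absolute values of its coefficients sum to $T^{o(1)}$. So all of them are short.

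\underline{Step 1:} We first discard a set of small probability. By \eqref{eq:Y} and the bound on $m_p$ in (II),
\begin{equation}\label{eq:Exp}
\E\big[e^{uS_1(Y)}\big]\ll e^{u^2B/2}\qquad(-1\le u\le1).
\end{equation}
For $D_0=\lceil\Lambda\rceil$, it follows that $\E[S_1(Y)^{2D_0}]\ll(2D_0)^{2D_0}e^{\Lambda/2}$. By Lemma \ref{lem:Unweighted} and Markov's inequality, the probability that $|S_1|>6\Lambda$ is $\ll3^{-2\Lambda}e^{\Lambda/2}\ll1/\log T$. Lemma \ref{lem:Unweighted} and \eqref{eq:Y} also give
\[ \E_T[(S_2-B)^2]+\E_T[S_4]\ll\exp(-\Lambda^{3/2}). \]
Hence the complement of
\[ \cG=\big\{j:\ |S_1|\le6\Lambda,\ \ |S_2-B|\le1,\ \ S_4\le1/\Lambda\big\} \]
has probability $O(1/\log T)$. By \eqref{eq:Holder}, it contributes
\begin{equation}\label{eq:Bad}
O\big(\E_T[w]^k(\log T)^{-(1-k)}\big)
\end{equation}
to $\E_T[w^k]$.

\underline{Step 2:} We construct a mollifier. Put $\alpha=(1-k)/2$ and $D=\lceil20\Lambda\rceil$, and write
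\[ \cM(z)=\prod_{p\in\cQ}\big(1-z\alpha m_p\lambda_j(p)\big)=\sum_{i\ge0}\cM_iz^i,\qquad \cM^\flat=\sum_{i\le D}\cM_i. \]
The polynomial $\cM^\flat$ has degree at most $1$ in each variable.

On $\cG$ we have $|m_p\lambda_j(p)|\le\Lambda^{-1/4}$ and $\sum_p|m_p\lambda_j(p)|^3\le(S_2S_4)^{1/2}\ll1$. Thus, for $|z|\le2$,
\[ \cM(z)=\exp\big(-z\alpha S_1-z^2\alpha^2B/2+O(1)\big). \]
In particular $\cM(1)\gg e^{-4\Lambda}$, while $\cM(z)\ll e^{7\Lambda}$ for $|z|=2$. Cauchy's estimate gives $\cM(1)-\cM^\flat\ll2^{-D}e^{7\Lambda}\ll e^{-6\Lambda}$. Therefore
\begin{equation}\label{eq:Lower}
\cM^\flat\gg\exp\big(-\alpha S_1-\alpha^2B/2\big)\qquad\text{on }\cG.
\end{equation}

\underline{Step 3:} We bound the mollified weight. Evaluate $\cM(z)$ at the variables $Y'_p$ of Proposition \ref{prop:Key}. By independence, for $|z|\le2$,
\begin{align*}
\E\big[|\cM(z)|^2\big]&=\prod_{p\in\cQ}\Big(|1-z\alpha m_p^2|^2+|z|^2\alpha^2m_p^2\nu_p\Big)\\
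&=\exp\Big(\big(|z|^2\alpha^2-2\alpha\operatorname{Re}z\big)B+O(1)\Big).
\end{align*}
This is $\gg e^{-\Lambda}$ at $z=1$, and $\ll e^{3\Lambda}$ for $|z|=2$. By Cauchy's estimate in $L^2$, the norm of $\cM(1)-\cM^\flat$ is $\ll2^{-D}e^{3\Lambda/2}$, which is negligible beside that of $\cM(1)$. Since $(\cM^\flat)^2$ has degree at most $2$ in each variable, Proposition \ref{prop:Key} yields
\begin{equation}\label{eq:Mollified}
\E_T\big[w(\cM^\flat)^2\big]\ll\E_T[w]\,e^{(\alpha^2-2\alpha)B}.
\end{equation}

\underline{Step 4:} We remove the mollifier. Put $\beta=2k/(1-k)$, so that $\alpha\beta=k$. By \eqref{eq:Lower},
\[ (\cM^\flat)^{-\beta}\ll e^{k\alpha B/2}e^{kS_1}\qquad\text{on }\cG. \]
Let $E_D(y)=\sum_{i\le D}y^i/i!$. We have $|e^y-E_D(y)|\le1$ for $|y|\le3\Lambda$, and so $e^{kS_1}\le2E_D(kS_1/2)^2+2$ on $\cG$. Also $|E_D(y)|\le e^{|y|}$ for all real $y$. Lemma \ref{lem:Unweighted} and \eqref{eq:Exp} now give
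\[ \E_T\big[e^{kS_1}\mathbf 1_\cG\big]\ll\E\big[e^{k|S_1(Y)|}\big]\ll e^{k^2B/2}. \]
Combining this with \eqref{eq:Mollified} by H\"older's inequality,
\begin{align*}
\E_T[w^k\mathbf 1_\cG]&\le\E_T\big[w(\cM^\flat)^2\big]^k\;\E_T\big[(\cM^\flat)^{-\beta}\mathbf 1_\cG\big]^{1-k}\\
&\ll\E_T[w]^k\exp\Big(\Big(k(\alpha^2-2\alpha)+(1-k)\frac{k\alpha+k^2}2\Big)B\Big)\\
&=\E_T[w]^k\,e^{-k(1-k)B/2}.
\end{align*}

Together with \eqref{eq:CaseI} and \eqref{eq:Bad}, this proves:

\begin{prop}\label{prop:Fractional}
If $\psi$ is shifted at $T$, then every $\psi$-weight $w$ satisfies
\[ \E_T[w^k]\ll\E_T[w]^k\,(\log T)^{-(1-\varepsilon)k(1-k)/2}, \]
with an implied constant independent of $\psi$ and $w$.
\end{prop}

\subsection{Values at a rational point}

The function $\phi_j\circ i_0$ is constant on each component of $\cS$. It lies in the span of the finitely many $\psi$ with $l(\psi)=0$, so
\[ |\phi_j(x)|^{2k}\ll\sum_{l(\psi)=0}|P_\psi(\phi_j,0)|^{2k}. \]
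Each $w(j)=|P_\psi(\phi_j,0)|^2$ is a $\psi$-weight, and $\E_T[w]\ll1$ by \eqref{eq:Basic}. Propositions \ref{prop:Shift} and \ref{prop:Fractional}, with \eqref{eq:Basic} again, give our first main result.

\begin{thm}\label{thm:Moments}
Let $M$ be as in Section \ref{ss:Manifolds}, of any dimension $n\ge2$, and let $(\phi_j)$ be a Hecke eigenbasis. For every rational point $x$, every $0<k<1$ and every $\varepsilon>0$,
\[ \frac1{N(T)}\sum_{t_j\le T}|\phi_j(x)|^{2k}\ll(\log T)^{-k(1-k)/2+\varepsilon}. \]
\end{thm}

\subsection{Balls about a rational point}

Let $A_j(r)$ be the mean of $|\phi_j|^2$ over $B(x,r)$. Take $r=R/T$ with $1\le R\le T^{1/2}$. Let $\rho$ be the probability measure on $[0,r]$ proportional to $\sinh^{n-1}(s)\,ds$, and let $w_\psi$ be the corresponding $\psi$-weight. Polar coordinates and Parseval's formula give
\[ A_j(r)\ll\int\|\phi_j\circ i_s\|_{L^2(\cS)}^2\,d\rho(s)=\sum_{\psi\in\Psi}w_\psi(j). \]
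By \eqref{eq:Basic}, we have $\sum_\psi\E_T[w_\psi]\ll1$.

Let $L\ge1$. The spherical Laplacian has eigenvalue $l(l+n-2)\ge l^2$ in degree $l$. Hence
\[ \sum_{l(\psi)>L}|P_\psi(\phi_j,s)|^2\le\frac{\|\nabla(\phi_j\circ i_s)\|^2}{L^2}\le\frac{\sinh^2s}{L^2}\int_{\cS}|\nabla\phi_j|^2\circ i_s. \]
By \eqref{eq:Elliptic} and \eqref{eq:Basic}, the mean of $\sum_{l(\psi)>L}w_\psi(j)$ over $t_j\le T$ is $O(R^2/L^2)$. For the remaining terms, \eqref{eq:Count} and H\"older's inequality give
\[ \sum_{l(\psi)\le L}\E_T[w_\psi]^k\ll L^{(n-1)(1-k)}. \]
Since $y\mapsto y^k$ is concave and subadditive, Proposition \ref{prop:Fractional} now implies the following.

\begin{prop}\label{prop:Balls}
Suppose that every $\psi$ with $l(\psi)\le L$ is shifted at $T$. Then, uniformly for $L\ge1$ and $1\le R\le T^{1/2}$,
\[ \frac1{N(T)}\sum_{t_j\le T}A_j(R/T)^k\ll\bigg(\frac{L^{n-1}}{(\log T)^{(1-\varepsilon)k/2}}\bigg)^{1-k}+\Big(\frac RL\Big)^{2k}. \]
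\end{prop}

We can now answer the question of the introduction.

\begin{thm}\label{thm:Balls}
Let $M$ be as in Section \ref{ss:Manifolds}, of any dimension $n\ge2$, and let $(\phi_j)$ be a Hecke eigenbasis. There are a set $J$ of indices of density one and numbers $R_j\to\infty$ with the following property. For every rational point $x$, as $j\to\infty$ in $J$,
\[ |\phi_j(x)|\le(\log t_j)^{-1/4+o(1)}\qquad\text{and}\qquad\sup_{B(x,R_j/t_j)}|\phi_j|\longrightarrow0. \]
In particular, for $r_j=R_j/t_j$, \eqref{eq:Equi} holds along no sequence of positive upper density.
\end{thm}

\begin{proof}
By Weyl's law, a set of indices has density zero if it has $o(T^n)$ elements with $T/2<t_j\le T$. Fix $x$.

Let $0<\eta<1$. Apply Theorem \ref{thm:Moments} with $k=\eta$ and $\varepsilon=\eta^2/4$. By Markov's inequality, the proportion of $t_j\le T$ with $|\phi_j(x)|^2>(\log T)^{-1/2+\eta}$ is $O((\log T)^{-\eta^2/4})$.

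Next fix $R\ge1$. By Proposition \ref{prop:Shift}, the hypothesis of Proposition \ref{prop:Balls} holds for each fixed $L$ once $T$ is large. Letting $T\to\infty$ and then $L\to\infty$, we see that the mean of $A_j(3R/T)^k$ over $t_j\le T$ tends to zero. For $T/2<t_j\le T$, \eqref{eq:Elliptic} gives
\[ \sup_{B(x,R/t_j)}|\phi_j|^2\ll R^nA_j(3R/T). \]
So the set of $j$ for which this supremum exceeds $\eta$ has density zero.

Let $x$ run over the rational points $x_1,x_2,\dots$, and let $R$ and $1/\eta$ run over the integers greater than $1$. This gives countably many sets of density zero. By a diagonal argument, there is a set $J$ of density one which meets each of them in a finite set. Choose $j_1<j_2<\cdots$ such that $|\phi_j|\le1/i$ on $B(x_1,i/t_j)\cup\dots\cup B(x_i,i/t_j)$ for all $j\ge j_i$ in $J$. Finally put $R_j=i$ for $j_i\le j<j_{i+1}$.
\end{proof}

\begin{rem}
We have not made $T_0(\psi,\varepsilon)$ explicit in terms of $l(\psi)$, so the proof gives no rate of growth for $R_j$. An explicit range for $n\le3$ is obtained in Section \ref{ss:Low}.
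\end{rem}

\subsection{Connected manifolds}\label{ss:Connected}

Each component of $M$ has an orthonormal basis of Laplace eigenfunctions for which our theorems hold.

Indeed, by strong approximation for $\mathrm{Spin}(V)$, the set $\pi_0(M)$ is a finite abelian quotient of $G(\A)$. A character $\chi$ of this group is constant on the support of $\tau_p$, which is a single double coset. Multiplication by $\chi$ therefore takes joint eigenfunctions of the $\tau_p$ to joint eigenfunctions.

Decompose each Laplace eigenspace orthogonally into irreducible modules for the $*$-algebra generated by the $\tau_p$ and the $\chi$. Each module is spanned by the twists $\chi\phi$ of one joint eigenfunction, so it has dimension at most $|\pi_0(M)|$. It has an orthonormal basis of joint eigenfunctions, and another whose members are each supported on a single component. Our bounds pass from the first basis to the second, since the change of basis is given by unitary blocks of bounded size.

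\section{Examples}\label{sec:Examples}

\subsection{A family in every dimension}

Take $F=\Q(\sqrt2)$ and
\[ q=y_1^2+\dots+y_n^2-\sqrt2\,y_0^2. \]
If $K$ is a sufficiently deep principal congruence subgroup, the components of $M$ are closed hyperbolic $n$-manifolds. Theorem \ref{thm:Balls} and Section \ref{ss:Connected} thus give, for every $n\ge2$, a closed connected hyperbolic $n$-manifold with an eigenbasis of which a density one subsequence tends to zero at every point of a dense set.

\subsection{Surfaces and three-manifolds}\label{ss:Low}

If $n=2$, then $M$ is a union of Shimura curves, its rational points are the CM points, and $H$ is the norm one torus of a CM extension of $F$. If $n=3$, then $H$ is the projective unit group of a totally definite quaternion algebra. In both cases we can make Proposition \ref{prop:Shift} uniform.

Let $\psi\in\Psi$ have degree $1\le l\le\log T$, and let $\sigma$ be its automorphic representation. Then $\lambda_\psi(p)=a_\pi(p)$ for all $p\notin S$, where $\pi$ is a unitary cuspidal representation of $\GL_2(\A)$. For $n=2$ it is induced from the Hecke character $z\mapsto\sigma(z/\bar z)$. For $n=3$ it is the Jacquet--Langlands transfer of $\sigma$, of weight $(2l+2,2,\dots,2)$. The level of $\pi$ is bounded in terms of $K_H$, so its analytic conductor is $O(l^A)$. Moreover $|a_\pi(p)|\le2$, which for $n=3$ is a theorem of Blasius \cite{Bl}. Thus $|m_p|\le2e^{-\Lambda^2/2}$ on $\cP$, and
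\[ m_p^2=\frac{1+a_{\Ad\pi}(p)}{\Np}. \]

The function $L(s,\Ad\pi)$ is entire and has the classical zero-free region with no exceptional zero, uniformly in $\psi$. If $\pi$ is not dihedral, then $\Ad\pi$ is cuspidal on $\GL_3$, and exceptional zeros are excluded by \cite{HoRa,Ba}. If $\pi$ is induced from a character $\chi$ of a quadratic extension $E$, then
\[ L(s,\Ad\pi)=L(s,\eta_{E/F})\,L(s,\chi/\chi^c). \]
Here $E$ lies in a finite set, being unramified outside $S$. The character $\chi/\chi^c$ has infinite order on the unit circle of $E_\iota$, because $\pi_\iota$ is in the discrete series. So the second factor has no exceptional zero.

For $y\ge e^{\Lambda^2}$ we have $\log l\le\sqrt{\log y}$. The prime number theorem in the form \cite[Theorem 5.13]{IK} therefore gives
\[ \sum_{\Np\le y}a_{\Ad\pi}(p)\log\Np\ll y\,e^{-c\sqrt{\log y}} \]
for some $c>0$, uniformly in $\psi$. By partial summation,
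\[ \sum_{p\in\cP}m_p^2=\sum_{p\in\cP}\frac1{\Np}+O(1)=\Lambda+O(\log\Lambda), \]
and (II) holds. The finitely many $\psi$ of degree $0$ are covered by Proposition \ref{prop:Shift}. So for $n\le3$, Proposition \ref{prop:Balls} applies to every $L\le\log T$.

\begin{thm}\label{thm:Low}
Let $n\in\{2,3\}$, let $x$ be a rational point, and let $0<a<\frac1{2(n-1)}$. There is $c>0$ such that, for all $j$ outside a set of density zero,
\[ \frac1{\vol B(x,r)}\int_{B(x,r)}|\phi_j|^2\le(\log t_j)^{-c}\qquad\text{for every }\ 0<r\le\frac{(\log t_j)^a}{t_j}. \]
\end{thm}

\begin{proof}
Choose $a'>a$, and choose $k$ and $1-\varepsilon$ close to $1$, so that $(n-1)a'<(1-\varepsilon)k/2$. Take $L=(\log T)^{a'}$ in Proposition \ref{prop:Balls}. For $R\le4(\log T)^a$, the resulting bound is $O((\log T)^{-c'})$ with $c'>0$.

Let $T/2<t_j\le T$, and let $r$ be in the stated range. Then $A_j(r)\ll A_j(R/T)$ for some power $R$ of $2$ with $1\le R\le4(\log T)^a$. For $r\ge1/T$ this follows by comparing volumes, and for $r<1/T$ it follows from \eqref{eq:Elliptic} with $R=2$. There are $O(\Lambda)$ such $R$. Summing over them and applying Markov's inequality proves the theorem for any $c<c'/k$.
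\end{proof}

\subsection{Central $L$-values}

We end with a heuristic reading of the exponents, on which nothing above depends. The integral $P_\psi(\phi_j,r)$ is a Gross--Prasad period for $\SO_{n+1}\times\SO_n$. For tempered forms, the Ichino--Ikeda formula \cite{II} expresses its square through the central value $L(1/2,\pi_j\times\sigma)$, where $\pi_j$ is generated by $\phi_j$. The conjectures of Keating and Snaith \cite{KS} predict that the $k$-th moment of such a family has order $(\log T)^{k(k-1)/2}$. This is the exponent in Proposition \ref{prop:Fractional}.

The same conjectures predict that the first moment comes from a proportion $(\log T)^{-1/2+o(1)}$ of the family. A ball of $R$ wavelengths involves about $R^{n-1}$ periods, so a typical $\phi_j$ should begin to receive its share of mass when $R^{n-1}$ reaches $(\log T)^{1/2}$. We therefore expect the range in Theorem \ref{thm:Low} to be optimal, and to be the true range in every dimension. We do not prove either assertion.

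\end{document}
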